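\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\sq}[1]{\langle #1\rangle}

\begin{document}

\title{On the leading coefficient of the closed Ramsey numbers $R^{cl}(\omega\cdot n+1,3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{closed Ramsey numbers, topological partition relations, countable ordinals}
\subjclass[2020]{03E02, 03E10, 05D10}

\begin{abstract}
We prove that $R^{cl}(\omega\cdot 2+1,3)=\omega^4+1$ and that
\[R^{cl}(\omega\cdot n+1,3)=\omega^4\cdot m(n)+1\quad\text{with}\quad m(n)=2^{\Theta(n)}.\]
The previous bounds on the leading coefficient, due to Duman, G\"on\"ul, Kaya, Saxena and Tamer, were linear from below and superexponential from above. We also show that, for every finite $k$, the ordinal $R^{cl}(\omega^2,k)$ is less than $\omega^\omega$, and that its leading exponent is $2^{\Theta(k)}$.
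\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The partition calculus of Erd\H os and Rado \cite{ER56} asks for homogeneous sets of a prescribed order type. Baumgartner \cite{Bau86} studied the version in which their topology is prescribed, and Caicedo and Hilton \cite{CH17} began the computation of the resulting Ramsey numbers for countable ordinals. Here we consider these numbers for ordinals between $\omega\cdot2$ and $\omega^2$.

A set of ordinals is a \emph{closed copy} of $\alpha$ if it has order type $\alpha$ and is closed in its supremum. We identify a red-blue coloring of pairs with its graph of blue pairs. Thus, for finite $k$, the relation $\gamma\to_{cl}(\alpha,k)^2$ says that every $K_k$-free graph on $\gamma$ has an independent closed copy of $\alpha$. The least such $\gamma$ is the \emph{closed Ramsey number} $R^{cl}(\alpha,k)$. The letter $R$ without a superscript denotes a classical Ramsey number.

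The known results for triangles include the following, where $n\ge3$.
\begin{align*}
&R^{cl}(\omega+1,3)=\omega^2+1 &&\text{\cite{CH17}}\\
\omega^2\cdot n<{}&R^{cl}(\omega+n,3)<\omega^2\cdot(n+1) &&\text{\cite{KS21}}\\
&R^{cl}(\omega\cdot2,3)=\omega^3\cdot2 &&\text{\cite{Mer19}}\\
\omega^4<{}&R^{cl}(\omega\cdot2+1,3)<\omega^5 &&\text{\cite{DGKST}}\\
\omega^4\cdot(n-2)+1<{}&R^{cl}(\omega\cdot n+1,3)<\omega^5 &&\text{\cite{DGKST}}\\
&R^{cl}(\omega^2,3)=\omega^6 &&\text{\cite{Mer20}}
\end{align*}
The fourth and fifth lines form the main theorem of Duman, G\"on\"ul, Kaya, Saxena and Tamer \cite{DGKST}, who leave the coefficient of $\omega^4$ open. Their proof bounds it from above by a composition $R(A_3(R(K_n^*,L_3)),3)$ of three finite Ramsey functions. This quantity is at least $2^{cn^2/\log n}$ for some $c>0$, since $A_3$ grows exponentially \cite{DGKST} and $R(K_n^*,L_3)$ has order $n^2/\log n$ \cite{IRW21}. We settle the case $n=2$ and show that the coefficient grows exponentially.

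\begin{theorem}\label{thm:two}
$R^{cl}(\omega\cdot2+1,3)=\omega^4+1$.
\end{theorem}

\begin{theorem}\label{thm:main}
For every integer $n\ge3$ we have $R^{cl}(\omega\cdot n+1,3)=\omega^4\cdot m(n)+1$, where $m(n)$ is an integer satisfying
\[\max\Big\{n,\ \frac{n-1}{33}\,2^{n/2}\Big\}\le m(n)\le(n+5)^{24}R(n,n,n)\le(n+5)^{24}\,27^n.\]
\end{theorem}

The lower bound improves that of \cite{DGKST} for every $n\ge3$, and the upper bound improves theirs for all large $n$. By monotonicity, the leading term of $R^{cl}(\alpha,3)$ is $\omega^4\cdot2^{\Theta(n)}$ whenever $n\ge 2$ and $\omega\cdot n<\alpha\le\omega\cdot(n+1)$. We do not determine the base of the exponential, nor any value $m(n)$ with $n\geq 3$.

The method also applies to larger cliques. Caicedo and Hilton proved that $R^{cl}(\omega\cdot n+1,k)<\omega^\omega$ and $R^{cl}(\omega^2,k)\le\omega^\omega$, and their pigeonhole lower bounds have exponents linear in $k$. We know of no later improvement of these orders of growth. The next theorem bounds the exponent independently of $n$ and shows that, for large $n$, it is exponential in $k$.

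\begin{theorem}\label{thm:cliques}
Let $k\ge3$ and $h=\lfloor 3^{(k-1)/2}/2\rfloor$. There is an integer $C_k$ such that
\[\omega^h<R^{cl}(\omega\cdot n+1,k)\le\omega^{(3^{k-1}-1)/2}\cdot C_k^{\,n}+1,\]
where the upper bound holds for all $n\ge1$ and the lower bound for all $n\ge3^{k-2}$. Moreover,
\[\omega^h<R^{cl}(\omega^2,k)\le\omega^{(4^{k-1}+2)/3}.\]
\end{theorem}

For $k=3$ the last upper bound is Mermelstein's $\omega^6$. The ordinals $\omega\cdot n+1$ and $\omega^2$ are order-reinforcing \cite[Corollary 2.17]{Hil16}, so all three theorems hold for topological Ramsey numbers as well.

In Section \ref{sec:prelim} we represent ordinals by finite sequences and reduce to graphs that depend only on how these sequences interleave. Section \ref{sec:upper} contains the upper bounds of Theorems \ref{thm:two} and \ref{thm:main}. Section \ref{sec:lower} contains the lower bounds, which come from joining copies of a graph found in \cite{DGKST}. In Section \ref{sec:cliques} we prove Theorem \ref{thm:cliques}.

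\section{Preliminaries}\label{sec:prelim}

The upper bounds in \cite{Mer19,Mer20,KS21,DGKST} use Mermelstein's canonical colorings. We need a finer normal form, in which the color of every pair is controlled. It comes from applying Ramsey's theorem to interleaving patterns, a classical technique going back to Specker \cite{Spe57}; see also \cite{HL10}. Families of finite sets were used for topological partition relations by Pi\~na \cite{Pin15}.

\subsection{Ordinals as forests of sequences}
Let $T_h$ be the set of strictly increasing sequences of natural numbers of length at most $h$. The \emph{level} of $x\in T_h$ is $\lev(x)=h-|x|$, and the empty sequence is the \emph{root}. A \emph{block} is a nonempty increasing sequence. We write $u<v$ if every entry of $u$ is less than every entry of $v$, and we call $u,v$ \emph{separated} if $u<v$ or $v<u$. The points \emph{below} $x$ are the concatenations $xu\in T_h$ with $u$ a block.

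Put $y\prec x$ if $y$ is below $x$, or if $y_i<x_i$ at the first place where the two sequences differ. By induction on $h\geq 1$, the order type of $(T_h,\prec)$ is $\omega^h+1$, with the root as its maximum. We therefore identify $\omega^h\cdot M+1$ with the \emph{forest} made of $M$ consecutive copies of $T_h$, called trees $1,\dots,M$. Levels are then Cantor--Bendixson ranks. An injective sequence converges to $x$ if and only if its terms eventually have the form $xu$, in the tree of $x$, with $\min u\to\infty$.

\begin{lemma}\label{lem:seq}
A graph on an ordinal has an independent closed copy of $\omega\cdot n+1$ if and only if there are $n$ injective convergent sequences with distinct limits whose terms and limits together form an independent set.
\end{lemma}

\begin{proof}
A closed copy provides such sequences. Conversely, pass to increasing subsequences, each lying above the preceding limit.
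\end{proof}

The next lemma uses the biembeddability of ordinals, as in \cite{Hil16}.

\begin{lemma}\label{lem:form}
If $\omega^4<R^{cl}(\omega\cdot n+1,3)<\omega^5$, then $R^{cl}(\omega\cdot n+1,3)=\omega^4\cdot m+1$ for some positive integer $m$.
\end{lemma}

\begin{proof}
Choose $m$ with $\omega^4\cdot m<R^{cl}(\omega\cdot n+1,3)\le\omega^4\cdot(m+1)$. The ordinal $\omega^4\cdot(m+1)$ is a forest of $m+1$ trees with the last root removed. Map it into $\omega^4\cdot m+1$ as follows. Fix the first $m-1$ trees, replace each entry $a$ by $2a$ in tree $m$, and send tree $m+1$ into tree $m$ by replacing each entry $a$ by $2a+1$. This map is injective and continuous. Pulling graphs back along it and using Lemma \ref{lem:seq}, we get $\omega^4\cdot m+1\to_{cl}(\omega\cdot n+1,3)^2$.
\end{proof}

\subsection{Homogeneous graphs}
We write $\sim$ for adjacency. A graph on a forest is \emph{homogeneous} if the adjacency of any two points is unchanged when one strictly increasing map is applied to the entries of both, each point staying in its tree.

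Given any graph on the forest and $r\le2h$, color each set $\{a_1<\dots<a_r\}$ by the graph induced on the points with entries in this set, with $a_i$ renamed $i$. By Ramsey's theorem, some infinite set $N$ is monochromatic for all these colorings. The points with entries in $N$ form a closed copy of the forest on which the graph is homogeneous. Hence \emph{to prove a positive partition relation it suffices to consider homogeneous graphs.}

A homogeneous graph extends uniquely to a homogeneous graph on the sequences with rational entries. Every finite configuration can be moved back into $\mathbb N$, so the extension has no new cliques. We use it in order to insert entries between given ones. Closed copies always refer to the original forest.

The following is a version of \cite[Lemma 4.3]{Mer19}.

\begin{lemma}\label{lem:levels}
Let $G$ be homogeneous and $K_k$-free, let $w,x$ be points, and let $I$ be a nonempty open interval of $\mathbb Q$ that lies above the entries of $x$ and contains no entry of $w$. If $w$ has neighbors of $s\geq 1$ different levels among the points $xu$, where $u\subseteq I$ is a block, then $G$ is $K_{k-1}$-free on some closed copy of $\omega^s$.

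In particular, if $k=3$ and $G$ has no independent closed copy of $\omega^2$, then these neighbors lie in at most one level.
\end{lemma}

\begin{proof}
Let $\ell_1>\dots>\ell_s$ be the levels, and put $\ell_0=\lev(x)$. By homogeneity we may assume that the entries of $x$ are natural numbers, and $w$ is adjacent to \emph{every} $xu$ with $u\subseteq I$ whose level is one of $\ell_1,\dots,\ell_s$. Let $Y$ be the set of all points below $x$ of these levels. Any finite subset of $Y$ can be moved into the neighborhood of $w$ by an increasing map. So $Y$ contains no $K_{k-1}$.

Fix an integer $c$ above the entries of $x$. Send each nonempty $\sq{a_1,\dots,a_i}\in T_s$ to $xu_1\cdots u_i$, where $u_r$ consists of $\ell_{r-1}-\ell_r$ consecutive integers starting at $c+ha_r$. This is an increasing continuous map from $\omega^s$ into $Y$.
\end{proof}

\subsection{Germs}
A \emph{germ} is a pair $(x,\ell)$ with $0\le\ell<\lev(x)$. It stands for a sequence of points of level $\ell$ converging to $x$. Germs $(x_1,\ell_1),\dots,(x_n,\ell_n)$ with distinct points $x_i$ are \emph{compatible} if the set
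\[\{x_1,\dots,x_n,\ x_1u_1,\dots,x_nu_n\}\]
is independent whenever $u_1,\dots,u_n$ are pairwise separated blocks, lying above all entries of $x_1,\dots,x_n$, with $\lev(x_iu_i)=\ell_i$.

\begin{lemma}\label{lem:germs}
A homogeneous $K_k$-free graph with $n$ compatible germs has an independent closed copy of $\omega\cdot n+1$.
\end{lemma}

\begin{proof}
We may assume that all entries of the $x_i$ are natural numbers. Above them, choose pairwise separated blocks $u_{i,r}$ of natural numbers, for $1\le i\le n$ and $r<\omega$, with $\lev(x_iu_{i,r})=\ell_i$. If two points $x_iu_{i,r}$ with the same $i$ were adjacent, then by homogeneity all of them would be, giving a $K_k$. All other pairs are nonadjacent by compatibility. Now apply Lemma \ref{lem:seq}.
\end{proof}

\section{The upper bounds}\label{sec:upper}

In this section the trees are copies of $T_4$. The root has level $4$, and the points $\sq a$ have level $3$.

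\subsection{A single tree}

\begin{proposition}\label{prop:two}
$\omega^4+1\to_{cl}(\omega\cdot2+1,3)^2$.
\end{proposition}

\begin{proof}
Suppose that $G$ is a homogeneous triangle-free graph on $T_4$ with no independent closed copy of $\omega\cdot2+1$. Then no two germs are compatible, and the last sentence of Lemma \ref{lem:levels} applies. Note also that two separated points of the same level are never adjacent, since three such points would form a triangle.

\smallskip\noindent\emph{Step 1: the neighbors of a point of level $3$.}
Let $a<b<u$, where $\sq au$ has level $\ell\in\{0,1,2\}$. Call $\ell$
\[\text{\emph{downward} if }\sq a\sim\sq au,\quad
\text{\emph{forward} if }\sq a\sim\sq bu,\quad
\text{\emph{backward} if }\sq b\sim\sq au.\]
By Lemma \ref{lem:levels}, each property holds for at most one level.

The points $\sq au$ and $\sq bv$ of level $\ell$ are nonadjacent both for $a<b<u<v$ and for $a<b<v<u$. Otherwise the points $\sq{a_i}u_i$ would form a triangle for $a_1<a_2<a_3<u_1<u_2<u_3$ or for $a_1<a_2<a_3<u_3<u_2<u_1$. Since $(\sq a,\ell)$ and $(\sq b,\ell)$ are not compatible, $\ell$ has one of the three properties. Thus $\{0,1,2\}=\{D,F,B\}$, where $D$ is the only downward level, $F$ the only forward level and $B$ the only backward level. We claim that
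\begin{equation}\label{eq:F}
\text{if }\lev(w)\le2,\ \lev(y)=F\text{ and }w_1<y_1,\text{ then }w\not\sim y.
\end{equation}
Indeed, $w$ and $y$ have a common neighbor $\sq c$. Take $c=w_1$ if $\lev(w)=D$, take $c<w_1$ if $\lev(w)=F$, and take $w_1<c<\min\{w_2,y_1\}$ if $\lev(w)=B$.

\smallskip\noindent\emph{Step 2: germs at the root.}
By Lemma \ref{lem:levels}, there is $Z\in\{0,1,2,3\}$ such that the root $t$ has no neighbor outside level $Z$. Put $L=\{0,1,2,3\}\setminus\{Z\}$. Call a pair $(j,i)$ with $i<j\le3$ \emph{free} if points of level $j$ are not adjacent to the points of level $i$ below them. The pairs $(3,F)$ and $(3,B)$ are free, and by Lemma \ref{lem:levels} so is $(2,e)$ for some $e\in\{0,1\}$.

Fix a free pair $(j,i)$, and let $x$, $xu$ and $y$ have levels $j$, $i$ and $\ell\le3$. Consider the following conditions on $\ell$.
\begin{itemize}
\item[(a)] $x\sim y$ when $x<y$.
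\item[(b)] $xu\sim y$ when $x<u<y$.
\item[(c)] $xu\sim y$ when $x<y<u$.
\end{itemize}
Each holds for at most one $\ell\le3$, by Lemma \ref{lem:levels} applied to the points below $t$. If $j,i,\ell\in L$, then at least one of them holds, since otherwise $(x,i)$ and $(t,\ell)$ would be compatible.

\smallskip\noindent\emph{Step 3: the four values of $Z$.}
If $Z=3$, take $(j,i)=(2,e)$ and $\ell=F$. All three conditions fail by \eqref{eq:F}, a contradiction.

If $Z=F$, take $(j,i)=(3,B)$. Condition (a) holds only for $F\notin L$, and (b) and (c) cannot cover the three elements of $L$.

If $Z=D$, take $(j,i)=(3,B)$ and $\ell=B$. Condition (a) fails because $B$ is not forward, and (b) fails because $xu$ and $y$ are separated points of the same level. Since $B$ is backward, (c) holds for $\ell=3$, and so it fails for $\ell=B$. This is again a contradiction.

Finally, let $Z=B$ and take $(j,i)=(3,F)$. For $\ell=3$, condition (a) fails, and (c) fails because $F$ is not backward. So (b) holds for $\ell=3$. For $\ell=D$, both (a) and (b) now fail, so (c) holds. Consequently (c) fails for $\ell=B$.

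We show that $(\sq a,F)$ and $(\sq b,B)$ are compatible for $a<b$. Let $u,v$ be separated blocks above $b$ such that $\sq au$ has level $F$ and $\sq bv$ has level $B$. By Step 1, the only possible edge among the four points is between $\sq au$ and $\sq bv$. If $v<u$, this edge is absent because (c) fails for $\ell=B$. If $u<v$, choose $c$ with $u<c<v$. Then $\sq c\sim\sq au$ by (b) for $\ell=3$, and $\sq c\sim\sq bv$ because $B$ is backward. So the edge is absent in this case too. This contradiction completes the proof.
\end{proof}

\subsection{Many trees}
As in \cite[Section 3]{DGKST}, we use the roots as limit points, select three levels in each tree, and color each pair of trees by a selected level that it leaves available. The saving comes from removing all other obstacles beforehand, at a polynomial cost.

\begin{proposition}\label{prop:upper}
Let $n\ge2$ and $K=R(n,3,3,3)$. If $M\ge(4K)^4R(n,n,n)$, then $\omega^4\cdot M+1\to_{cl}(\omega\cdot n+1,3)^2$.
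\end{proposition}

\begin{proof}
Suppose that $G$ is a homogeneous counterexample, and let $t_p$ be the root of tree $p$. A root is adjacent to all or none of the points of a given level below a given root. By Lemma \ref{lem:levels}, it is adjacent to at most one of the levels $0,1,2,3$ of each tree. For each $p$, choose three of these levels of tree $p$ that are not adjacent to $t_p$, and denote the corresponding sets of points by $A_p^1,A_p^2,A_p^3$. For $p\ne q$, write $p\to_iq$ if $t_p$ is adjacent to $A_q^i$. Given $p$ and $q$, this holds for at most one $i$.

We first show that, for each $i$, every set of $K$ trees contains an arrow $\to_i$. Suppose that $S$ is a set of $K$ trees with no such arrow. Give a pair $p<q$ in $S$ the first of the following colors that applies, and color $0$ if none does.
\begin{enumerate}
\item $t_p\sim t_q$.
\item $y\sim z$ for $y\in A_p^i$ and $z\in A_q^i$ with $y<z$.
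\item $y\sim z$ for $y\in A_p^i$ and $z\in A_q^i$ with $z<y$.
\end{enumerate}
A triangle in one of the colors $1,2,3$ gives a triangle in $G$. So there are $n$ trees all of whose pairs have color $0$. Their roots and the levels $A_p^i$ give $n$ compatible germs, contradicting Lemma \ref{lem:germs}.

Now let $W$ be a set of at least $2K$ trees. By Tur\'an's theorem, the graph underlying $\to_i$ on $W$ has average degree at least $|W|/K-1\ge|W|/(2K)$. So $W$ spans at least $|W|^2/(4K)$ arrows $\to_i$. Hence some member of $W$ has at least $|W|/(4K)$ out-neighbors in $W$, and some member has at least that many in-neighbors.

Starting from all $M$ trees, pass successively to such an out-neighborhood for $\to_1$, for $\to_2$ and for $\to_3$, and then to such an in-neighborhood for $\to_1$. We are left with a set $W$ of at least $R(n,n,n)$ trees. For each $i$, the set $\bigcup_{q\in W}A_q^i$ lies in the neighborhood of a single root, so it is independent. The roots $t_p$ with $p\in W$ also have a common neighbor, so they are independent.

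Color each pair $\{p,q\}\subseteq W$ by some $i\in\{1,2,3\}$ for which neither $p\to_iq$ nor $q\to_ip$ holds. A monochromatic set of $n$ trees gives $n$ compatible germs, a contradiction.
\end{proof}

The standard multinomial bound for Ramsey numbers gives $R(n,n,n)\le27^n$ and
\begin{equation}\label{eq:K}
4K\le4\cdot\frac{(n+5)!}{8\,(n-1)!}\le(n+5)^6.
\end{equation}

\section{The lower bounds}\label{sec:lower}

\subsection{A graph on one tree}
Let $H$ be the graph on $T_4$ in which $x$ and $y$, with $\lev(x)>\lev(y)$, are adjacent in the following cases.
\begin{itemize}
\item[(E1)] $y$ is below $x$, and the levels are $(4,3)$, $(3,1)$, $(2,1)$ or $(1,0)$.
\item[(E2)] The levels are $(3,2)$ and $x_1<y_1$.
\item[(E3)] The levels are $(3,0)$ and $x_1>y_1$.
\item[(E4)] The levels are $(2,0)$, $x_1\le y_1$, and $y$ is not below $x$.
\end{itemize}
Each level is independent. In our coordinates, $H$ is the coloring $\mathfrak c_0$ of \cite[Section 4.3]{DGKST}, together with the edges at the root used in \cite[Section 4.4]{DGKST}. That coloring was found by computer search. The properties we need are essentially those established there, and we include a complete verification.

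Let $X$ be an independent closed copy of $\omega\cdot n+1$ in a forest on each tree of which the graph is $H$. For each of its $n$ limit points $x$, fix a level $\ell$ such that $x$ is a limit of points of $X$ of level $\ell$. The \emph{type} of $x$ is the set $\{j,\ell\}$, where $j=\lev(x)$, and we write it as $j\ell$. By (E1), the possible types are
\[40,\quad41,\quad42,\quad30,\quad32,\quad20.\]

\begin{lemma}\label{lem:H}
The graph $H$ is triangle-free. If two limit points of $X$ lie in the same tree, then one is the root and the other has type $20$. In particular, each tree contains at most two limit points of $X$.
\end{lemma}

\begin{proof}
The levels of a triangle would have to be $(3,2,1)$, $(3,1,0)$, $(2,1,0)$ or $(3,2,0)$. In the first two cases (E1) forces all three points to have the same first entry, contrary to (E2) or (E3). In the third case the lowest point is below the highest, contrary to (E4). In the fourth case, for points $x,y,z$ of levels $3,2,0$, we get $z_1<x_1<y_1\le z_1$.

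Next we show that two limit points in one tree cannot both differ from the root.

Suppose that they are $\sq a$ and $\sq b$ with $a<b$. If $\sq b$ has type $32$, then (E2) joins $\sq a$ to a point of $X$ below $\sq b$. If $\sq a$ has type $30$, then (E3) joins $\sq b$ to a point of $X$ below $\sq a$. Otherwise (E4) joins a point of $X$ of level $2$ below $\sq a$ to one of level $0$ below $\sq b$.

Suppose that they are $y$ and $y'$, both of type $20$, with $y_1\le y_1'$. Then (E4) joins $y$ to a point of $X$ below $y'$.

Suppose that they are $\sq a$ and a point $y$ of type $20$, and let $z\in X$ be a point of level $0$ below $y$. If $a<y_1$, then $\sq a\sim y$. If $a>y_1$, then $\sq a\sim z$. If $a=y_1$, choose $\sq au\in X$ of level $0$ or $2$ with $\min u>y_2$. By (E4), this point is adjacent to $y$ if its level is $0$, and to $z$ if its level is $2$.

So one of the two limit points is the root. The root is adjacent to all of level $3$, so the other has type $20$.
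\end{proof}

Removing the root of $T_4$, we recover the relation $\omega^4\nrightarrow_{cl}(\omega\cdot2+1,3)^2$ of \cite{DGKST}. Together with Proposition \ref{prop:two}, this proves Theorem \ref{thm:two}.

\subsection{Joining the trees}
Consider the two cyclic permutations of the levels
\[\pi_0\colon4\mapsto0\mapsto2\mapsto3\mapsto1\mapsto4,\qquad
\pi_1\colon3\mapsto0\mapsto2\mapsto4\mapsto1\mapsto3.\]
Let $\Delta=\pi_0\cup\pi_1$, viewed as a directed graph on $\{0,\dots,4\}$. Its out-neighborhoods are
\[\Delta(0)=\{2\},\qquad\Delta(1)=\Delta(2)=\{3,4\},\qquad\Delta(3)=\Delta(4)=\{0,1\}.\]
None of these sets spans an arc of $\Delta$, and $\Delta$ has no loops.

Suppose that for all $1\le p<q\le M$ we are given an injective partial function $\pi_{pq}\subseteq\Delta$. Define a graph $G$ on $\omega^4\cdot M+1$ as follows. Put a copy of $H$ on each tree. For $p<q$ and $j\in\operatorname{dom}\pi_{pq}$, join all of level $j$ of tree $p$ to all of level $\pi_{pq}(j)$ of tree $q$.

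\begin{lemma}\label{lem:join}
For every choice of the functions $\pi_{pq}$, the graph $G$ is triangle-free.
\end{lemma}

\begin{proof}
There is no triangle inside one tree, by Lemma \ref{lem:H}. The neighbors of a point in any other given tree lie in a single level, which is independent. So no triangle meets exactly two trees. A triangle meeting trees $p<q<r$ in levels $a,b,c$ would give an arc $(b,c)$ of $\Delta$ inside $\Delta(a)$.
\end{proof}

\subsection{Two negative closed partition relations}

\begin{proposition}\label{prop:linear}
$\omega^4\cdot(n-1)+1\nrightarrow_{cl}(\omega\cdot n+1,3)^2$ for every $n\ge3$.
\end{proposition}

\begin{proof}
Take $M=n-1$, and let every $\pi_{pq}$ be the cycle $4\mapsto0\mapsto2\mapsto4$. Suppose that $X$ is an independent closed copy of $\omega\cdot n+1$. Some tree contains two of its limit points, so by Lemma \ref{lem:H} the set $X$ meets levels $4$, $2$ and $0$ of that tree. Then $X$ misses these three levels in every other tree. Every type contains one of them, so no other tree contains a limit point of $X$. Hence $n\le2$, a contradiction.
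\end{proof}

For the exponential bound we choose between $\pi_0$ and $\pi_1$ at random and count as Erd\H os did for diagonal Ramsey numbers \cite{Erd47}. The two permutations are designed so that the types of two limit points determine which of them was chosen.

\begin{proposition}\label{prop:exp}
If $n\ge3$ and $1\le M\le\frac{n-1}{33}2^{n/2}$, then $\omega^4\cdot M+1\nrightarrow_{cl}(\omega\cdot n+1,3)^2$.
\end{proposition}

\begin{proof}
Choose the $\pi_{pq}\in\{\pi_0,\pi_1\}$ independently and uniformly. Suppose that an independent closed copy $X$ of $\omega\cdot n+1$ has a limit point of type $\sigma$ in tree $p$ and one of type $\tau$ in tree $q>p$. Then $X$ meets both levels of $\sigma$ in tree $p$ and both levels of $\tau$ in tree $q$, so
\begin{equation}\label{eq:disjoint}
\pi_{pq}[\sigma]\cap\tau=\emptyset.
\end{equation}
On the other hand,
\[\pi_0[\sigma]\cup\pi_1[\sigma]=\begin{cases}
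\{0,1,2\}&\text{if $\sigma$ is $40$ or $30$,}\\
\{0,1,3,4\}&\text{if $\sigma$ is $41$, $42$ or $32$,}\\
\{2,3,4\}&\text{if $\sigma$ is $20$,}
\end{cases}\]
and each of these three sets meets all six types. Thus, for given $\sigma$ and $\tau$, condition \eqref{eq:disjoint} holds for at most one of the two values of $\pi_{pq}$.

For $\sigma=\tau=20$ it holds for neither value, because $\pi_0(0)=\pi_1(0)=2$. By Lemma \ref{lem:H}, at most one tree contains two limit points of $X$. So the limit points occupy at least $r=n-1$ trees.

The existence of $X$ therefore implies that there are $r$ trees, with a type assigned to each, such that \eqref{eq:disjoint} holds for all $\binom r2$ pairs. The probability of this event is at most
\[\binom Mr6^r2^{-\binom r2}\le\Big(\frac{6eM}{r\,2^{(r-1)/2}}\Big)^r=\Big(\frac{12eM}{(n-1)2^{n/2}}\Big)^r<1,\]
as $12e<33$. For some choice of the $\pi_{pq}$ there is no such $X$, and $G$ is triangle-free by Lemma \ref{lem:join}.
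\end{proof}

Propositions \ref{prop:upper} and \ref{prop:linear} place $R^{cl}(\omega\cdot n+1,3)$ strictly between $\omega^4$ and $\omega^5$, so $m(n)$ exists by Lemma \ref{lem:form}. Its upper bound follows from Proposition \ref{prop:upper} and \eqref{eq:K}, and its lower bound from Propositions \ref{prop:linear} and \ref{prop:exp}. This proves Theorem \ref{thm:main}.

\section{Larger cliques}\label{sec:cliques}

Theorem \ref{thm:cliques} follows from the three propositions of this section.

\subsection{Positive relations}
Put $e_k=(3^{k-1}-1)/2$ and $f_k=(4^{k-1}-1)/3$. Then $e_2=f_2=1$, $e_k=3e_{k-1}+1$ and $f_k=4f_{k-1}+1$.

\begin{proposition}
For every $k\ge2$ there is an integer $C_k$ such that, for all $n\ge1$,
\[\omega^{e_k}\cdot C_k^{\,n}+1\to_{cl}(\omega\cdot n+1,k)^2.\]
\end{proposition}

\begin{proof}
For $k=2$ take $C_2=2$. Let $k\ge3$, and let $G$ be a homogeneous $K_k$-free graph on $M$ copies of $T_{e_k}$ with no independent closed copy of $\omega\cdot n+1$. By induction, $\omega^{e_{k-1}+1}\to_{cl}(\omega\cdot n+1,k-1)^2$. So, by Lemma \ref{lem:levels}, a root is adjacent to at most $e_{k-1}$ of the levels $0,\dots,e_k-1$ of each tree.

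Color each pair $p<q$ by the homogeneous graph that $G$ induces on trees $p$ and $q$. The number of colors depends only on $k$. Hence there is $C_k$ such that, if $M\ge C_k^{\,n}$, some set $S$ of $\max\{n,k\}$ trees is monochromatic. Since $|S|\ge3$, all trees in $S$ carry the same graph. Within $S$, the levels adjacent to a root in its own tree, in an earlier tree and in a later tree are three fixed sets, each of size at most $e_{k-1}$. Choose $\ell<e_k$ outside all three.

Two roots in $S$ are nonadjacent, and so are two separated points of level $\ell$ in different trees of $S$. Otherwise monochromaticity would give a $K_k$ with one point in each of $k$ trees. Thus the germs $(t_p,\ell)$, where $t_p$ is the root of tree $p\in S$, are compatible. This contradicts Lemma \ref{lem:germs}.
\end{proof}

The four relative positions in the next proof correspond to the four families of edges in Mermelstein's graph for $k=3$ \cite{Mer20}.

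\begin{proposition}
$\omega^{f_k+1}\to_{cl}(\omega^2,k)^2$ for every $k\ge2$.
\end{proposition}

\begin{proof}
The case $k=2$ is trivial, so let $k\ge3$. Given a counterexample on $\omega^{f_k+1}$, add an isolated root and pass to a homogeneous graph on $T_{f_k+1}$. Consider the four relative positions
\[a=b<u,\qquad a<b<u,\qquad b<a<u,\qquad b<u<a\]
of points $\sq a$ and $\sq bu$. By induction and Lemma \ref{lem:levels}, in each position we have $\sq a\sim\sq bu$ for at most $f_{k-1}$ values of $\lev(\sq bu)$. So there is a level $\ell<f_k$ for which none of the four positions gives an edge.

Choose natural numbers $a_0<a_1<\cdots$ and blocks $u_{i,r}>a_i$ of natural numbers of length $f_k-\ell$, for $i,r<\omega$, so that all the $\sq{a_i}$ and $u_{i,r}$ are pairwise separated. The points $\sq{a_i}$ and $\sq{a_i}u_{i,r}$ form a closed copy of $\omega^2$. It has no edge between its two levels, by the choice of $\ell$. The points $\sq{a_i}$ are pairwise nonadjacent, as there is no $K_k$. Two of its points $\sq au$ and $\sq bv$ of level $\ell$, suitably named, satisfy one of
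\[a=b<u<v,\qquad a<u<b<v,\qquad a<b<u<v,\qquad a<b<v<u.\]
For each of these positions there are $k$ points of level $\ell$ all of whose pairs are in that position, so none of the positions gives an edge. The copy is therefore independent, a contradiction.
\end{proof}

\subsection{A negative relation}

\begin{proposition}
Let $k\ge3$, $1\le h\le3^{(k-1)/2}/2$ and $n>\binom h2$. Then $\omega^h\nrightarrow_{cl}(\omega\cdot n+1,k)^2$.
\end{proposition}

\begin{proof}
We work in $T_h$ without its root. If $\lev(y)<\lev(x)$, then $y$ has exactly one of three \emph{positions} relative to $x$. It is \emph{below} $x$, or \emph{left} of $x$ (meaning $y\prec x$ but not below $x$), or \emph{right} of $x$ (meaning $x\prec y$). For all $\ell<j<h$, choose a position $\lambda(j,\ell)$ independently and uniformly. Join $x$ of level $j$ to $y$ of level $\ell$ if the position of $y$ relative to $x$ is $\lambda(j,\ell)$.

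Suppose that an independent set $X$ contains points $x\prec x'$ of level $j$ that are both limits of points of $X$ of level $\ell$. Choose points $y,y'\in X$ of level $\ell$ below $x,x'$ respectively. According as $\lambda(j,\ell)$ is below, left or right, we have $x\sim y$, $x'\sim y$ or $x\sim y'$. This is impossible. So an independent set contains at most $\binom h2$ of its own limit points, for every $\lambda$.

It remains to avoid $K_k$. The points of a clique have distinct levels, so fix $k$ distinct levels and take one point from each. A point together with the points below it forms an interval. Our $k$ intervals are pairwise nested or disjoint, and we record their arrangement as a word of $k$ labeled pairs of brackets. This word determines all $\binom k2$ positions. Insert the pairs in decreasing order of level. A new pair encloses none of the $i$ earlier pairs, so it has at most $2i+1$ possible places. Hence there are at most $1\cdot3\cdots(2k-1)<2^kk!$ words. Each agrees with $\lambda$ with probability $3^{-\binom k2}$, so the probability that there is a $K_k$ is less than
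\[\frac{h^k}{k!}\cdot2^kk!\cdot3^{-\binom k2}=\big(2h\cdot3^{-(k-1)/2}\big)^k\le1.\qedhere\]
\end{proof}

For $h=\lfloor3^{(k-1)/2}/2\rfloor$ we have $\binom h2<3^{k-2}$. This gives the first lower bound of Theorem \ref{thm:cliques}. The second follows because a closed copy of $\omega^2$ contains a closed copy of $\omega\cdot n+1$ for every $n$.

\end{document}
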